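\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nat}{\natural}
\newcommand{\el}{\mathrm{ell}}
\newcommand{\sing}{\mathrm{sing}}
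\newcommand{\lip}{\langle}
\newcommand{\rip}{\rangle}

\begin{document}

\title{Elliptic Orbits and Residues of Intertwining Operators for Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the Levi factor of a maximal parabolic subgroup of a special orthogonal, symplectic or unitary group over a $p$-adic field, and let $\tau$ be a discrete series representation of $M$. We prove that the residue at $s=0$ of the standard intertwining operator is an absolutely convergent, unweighted integral over the elliptic orbits in the unipotent radical. The blocks of $M$ may have any size. Thus the elliptic Goldberg--Shahidi pairing detects the pole by itself, and the singular term is always zero.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $P=MU$ be a maximal parabolic subgroup of a classical group $\tilde G$ over a $p$-adic field $F$. Then $M=G\times H$, where $G$ is a general linear group of size $n$ and $H$ is a classical group of size $m$. The subject of this paper is the pole at $s=0$ of the standard intertwining operator $A(s)$ attached to a representation $\tau=\pi\otimes\sigma$ of $M$. This pole governs the reducibility of the induced representation, and it is tied to the poles of two $L$-functions.

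For Siegel parabolics, Shahidi \cite{S92} expressed the residue through twisted orbital integrals; Beuzart-Plessis \cite{BP} has since developed that computation into a proof of the formal degree conjecture. For three blocks and supercuspidal $\tau$, Shahidi \cite{S95} and Goldberg--Shahidi \cite{GS98,GS01,GS3} split the residue into two parts. The first pairs orbital integrals on $H$ with twisted orbital integrals on $G$, over the elliptic tori. The second, $R_{\sing}$, is a limit of residues of integrals over shrinking neighborhoods of the singular set. The expectation recorded in \cite{Sp} and in Shahidi's appendix to it is that each part accounts for one of the two $L$-functions, and in particular that $R_{\sing}$ is sometimes nonzero.

Spallone \cite[Theorem 1]{Sp} treated the residue as a whole, for $n=m$, $\tau$ supercuspidal, and $\tilde G$ symplectic or quasi-split even orthogonal. His formula has the shape
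\[ \Res_{s=0}\sum_T\sum_{k\geq0}q^{-2nks}\int_T(\text{orbital integrals against a weight }W_k)\,d\gamma, \]
where $T$ runs over all maximal tori of $H$. The residue of this series remains to be taken. Shahidi and Spallone \cite{SS} took it for $\SO_6^*$, where $H$ is a compact torus, and obtained a pairing of characters. W.-W.~Li \cite{Li} evaluated the elliptic terms for $\GL_{2k}\times\SO_{2k}$ by endoscopy, assuming that $\pi$ does not come from $\SO_{2k+1}$. He left the non-elliptic terms open. Mitra and Spallone \cite{MS} proved an integration formula for $n\leq m$, and predicted that the resulting elliptic pairing vanishes exactly when $A(s)$ is holomorphic at $0$. Further special cases are surveyed in their introduction.

We compute the residue in general. Let $N$ be the unipotent radical opposite to $U$, and let $w$ represent the nontrivial Weyl element. Almost every $z\in N$ lies in $U\mu(z)U$ for a unique $\mu(z)\in M^\nat=Mw$. If $w$ fixes $\tau$, then $\tau$ extends to $M^\nat$; write $\tau^\nat$ for a unitary extension. Write $\Gamma$ for the central subgroup of $G$ generated by a uniformizer, $d^*z$ for the $M$-invariant measure on $N$, and $N_\el$ for the set of elliptic elements. These notions are made precise in Sections \ref{notation} and \ref{central}.

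\begin{thm}\label{main}
Let $\tilde G$ be a special orthogonal, symplectic or unitary group over $F$, not necessarily quasi-split. Let $P$ be a maximal parabolic subgroup, and $\tau$ a discrete series representation of $M$ fixed by $w$. For all vectors $v,v'$ the integral
\[ \int_{\Gamma\backslash N_\el}\lip\tau^\nat(\mu(z))v,v'\rip\,d^*z \]
converges absolutely, and it equals $\EE(\tau)\lip v,v'\rip$ for a scalar $\EE(\tau)$. The operator $A(s)$ has at most a simple pole at $s=0$, and
\[ \Res_{s=0}A(s)=\frac{\EE(\tau)}{2n\log q}\cdot\mathrm{Id}. \]
Moreover $R_{\sing}=0$.
\end{thm}

In the range of \cite{MS}, their integration formula turns this integral into their pairing, so Theorem \ref{main} proves their prediction. It also shows that the expectation about $R_{\sing}$ is false. For blocks of equal size, the series in \cite{Sp} collapses to a pairing of two characters. In the next statement $J$ is the form defining $H$, and $\eps_0$ is $1$, $-1$ or $0$ according as $H$ is orthogonal, symplectic or unitary.

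\begin{thm}\label{equal}
Suppose in addition that $n=m$, and that $n$ is even if $H$ is orthogonal. With the measures of Section \ref{samesize},
\[ d(\pi)d(\sigma)\EE(\tau)=\sum_{T}\frac1{|W(T)|}\int_T|D^H(\gamma)|_F\,|\det(I-\gamma)|^{\eps_0/2}\,\Theta_{\pi^\nat}\big(J(I-\gamma)^{-1}\big)\Theta_\sigma(\gamma)\,d\gamma. \]
Here $T$ runs over the conjugacy classes of elliptic maximal tori of $H$, $D^H$ is the Weyl discriminant, and $d(\cdot)$ is the formal degree.
\end{thm}

The odd orthogonal case differs only by a sign in the argument. Proposition \ref{charform} gives a version for all $n$ and $m$. Corollary \ref{Lfn} expresses $|\EE(\tau)|$ through $\gamma$-factors when $\sigma$ is generic, including the case excluded in \cite{Li}. Exceptional groups and quaternionic forms are not treated.

The proof never computes the weights. The smaller of $G$ and $H$ acts freely on an open dense subset of $N$, and Schur orthogonality along its orbits replaces a matrix coefficient by a character. Harish-Chandra's Selberg principle for the larger group then removes the non-elliptic orbits. Both steps are in Section \ref{orbital}. They use the smoothing device from Harish-Chandra's theory of characters, and a truncation of the kind used for the local trace formula \cite{Art,K}.

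The main work is to show that nothing escapes to the singular set. After the preliminaries of Sections \ref{notation}--\ref{norms}, we prove two volume estimates in Section \ref{volume} and combine them in Section \ref{absolute}. Theorem \ref{main} is proved in Section \ref{residue}. Section \ref{samesize} contains the proof of Theorem \ref{equal} and a sample computation for $\Sp_6$.

\section{\bf The Intertwining Integral, Notation}\label{notation}

Let $F$ be a finite extension of $\mathbb Q_p$, with $p$ arbitrary. Let $E$ be $F$ or a quadratic extension of $F$. The symbols $\OO$, $\varpi$, $q$ and $|\cdot|$ denote the integers, a uniformizer, the residue cardinality and the normalized absolute value of $E$. For a matrix $X$, write $X^*$ for the conjugate transpose, $X^{-*}$ for its inverse, and $|X|$ for the largest absolute value of an entry. Put $\HH_i^\pm=\{X\in M_i(E):X^*=\pm X\}$.

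Fix $n\geq1$, $m\geq0$, $\eps=\pm1$, and an invertible $J\in\HH_m^\eps$. Put $\eps_0=\eps$ if $E=F$, and $\eps_0=0$ otherwise. Let $H$ and $\tilde G$ be the groups of $F$-points of the identity components of the isometry groups of
\[ J\quad\text{and}\quad\begin{pmatrix}&&I_n\\&J&\\ \eps I_n&&\end{pmatrix}. \]
Let $P=MU$ be the block upper triangular subgroup, and $G=\GL_n(E)$. We identify $(g,g')\in G\times H$ with $\diag(g,g',g^{-*})\in M$. Then $\delta_P(g,g')=|\det g|^{2\rho}$, where $2\rho=m+n-\eps_0$.

Two orthogonal cases are set aside. If $J$ is a hyperbolic plane, then $P$ is not maximal. If $m=0$ and $n$ is odd, there is no Weyl element $w$. In all other cases $H$ has compact center.

The group $N$ consists of the matrices
\[ z=z(x,b)=\begin{pmatrix}I&&\\x&I&\\-b&-x^*J&I\end{pmatrix},\qquad b+\eps b^*=x^*Jx. \]
We regard $N$ as a vector space, with coordinates $x\in M_{m\times n}(E)$ and $S=b-\frac12x^*Jx\in\HH_n^{-\eps}$. Conjugation by $(g,g')\in M$ is linear; it sends $(x,S)$ to $(g'xg^{-1},g^{-*}Sg^{-1})$ and $b$ to $g^{-*}bg^{-1}$. We write this action as a product. The measure $d^*z=|\det b|^{-\rho}dx\,dS$ is $M$-invariant.

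Let $M^\nat$ be the set of elements of $\tilde G$ of the form
\[ [b,h]=\begin{pmatrix}&&-\eps b^{-*}\\&h&\\-b&&\end{pmatrix}. \]
Thus $M^\nat=G^\nat\times H^\nat$ is a twisted space under $M$, as in \cite{Li}. Here $G^\nat$ is $\GL_n(E)$ with the two-sided action $g_1\cdot b\cdot g_2=g_1^{-*}bg_2$. Conjugation on $G^\nat$ always refers to this action. We have $H^\nat=H$, except in the orthogonal case with $n$ odd, where $H^\nat$ is the set of isometries of determinant $-1$. Fix $w=[I,h_0]\in M^\nat$. If $b$ is invertible, block multiplication gives
\begin{equation}\label{bruhat}
z=u_1\mu(z)u_2,\qquad\mu(z)=[b,h],\qquad h=I-xb^{-1}x^*J,
\end{equation}
with $u_1,u_2\in U$. The map $z\mapsto h$ is the norm of \cite{S95,GS98}.

Let $\tau=\pi\otimes\sigma$ be a unitary discrete series representation of $M$ fixed by $w$. Choose unitary operators $\tau^\nat(\mu)=\pi^\nat(b)\otimes\sigma^\nat(h)$ with $\tau^\nat(m_1\mu m_2)=\tau(m_1)\tau^\nat(\mu)\tau(m_2)$ for $m_1,m_2\in M$. Let $V(s)$ be the normalized induction of $\pi|\det|^s\otimes\sigma$ from $P$. Define $A(s):V(s)\to V(-s)$ by
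\[ (A(s)\phi)(g)=\tau^\nat(w)\int_U\phi(w^{-1}ug)\,du, \]
where $du$ corresponds to $dx\,dS$ under conjugation by $w$. This converges for $\re s>0$ and continues meromorphically \cite[Section IV]{W}.

Suppose $\phi$ is supported in $PN$, with $\phi(z^{-1})=\Phi(z)v$ and $\Phi\in C_c^\infty(N)$. By \eqref{bruhat} we have $w^{-1}u_1^{-1}=(w^{-1}\mu(z))u_2z^{-1}$, and the usual change of variables on $P\backslash\tilde G$ gives $du_1=|\det b|^{-2\rho}dx\,dS$. Therefore $\lip(A(s)\phi)(1),v'\rip$ is equal to
\begin{equation}\label{Is}
I(s)=\int_Nf(\mu(z))\,|\det b|^s\,\Phi(z)\,d^*z,\qquad f(\mu)=\lip\tau^\nat(\mu)v,v'\rip.
\end{equation}
Up to notation, this is the integral studied in \cite{GS98,Sp}. We may assume that $v$ and $v'$ are pure tensors.

Let $\zeta=\varpi^{-1}I\in G$ and $\Gamma=\zeta^\Z$. Then $\zeta$ contracts $N$, multiplies $|\det b|$ by $q^{-2n}$, and preserves $f(\mu(z))$. Fix an integer $i_0$ and put
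\[ N^1=\{z\in N:q^{i_0}\leq|\det b|<q^{i_0+2n}\}. \]
This is a fundamental domain for $\Gamma$ on the set where $b$ is invertible. Our task is to find the limit of $\int_{N^1}f(\mu(z))\Phi(\zeta^kz)d^*z$ as $k\to\infty$.

\section{\bf Centralizers and Elliptic Elements}\label{central}

Put $\nu=-\eps b^{-1}b^*$. One checks that
\begin{equation}\label{nu}
\nu^*b\nu=b,\qquad hx=x\nu,\qquad I-\nu=(b^{-1}x^*J)x,\qquad I-h=x(b^{-1}x^*J).
\end{equation}
In particular the characteristic polynomials of $\nu$ and $h$ differ by a factor $(\lambda-1)^{|m-n|}$.

Let $r=\min(m,n)$. Put $(L,L')=(G,H)$ if $n\leq m$, and $(L,L')=(H,G)$ if $n>m$. We write accordingly $\mu=(\mu_L,\mu')$, $\tau=\tau_L\otimes\tau'$ and $f=f_L\otimes f'$, with $f_L(\delta)=\lip\tau_L^\nat(\delta)v_L,v_L'\rip$.

For $\delta\in L^\nat$, let $\chi_\delta$ be the characteristic polynomial of $\nu$ (if $\delta=b$) or of $h$ (if $\delta=h$). It has degree $r$. Let $D(\delta)$ be its discriminant. Inspection of diagonal and antidiagonal matrices shows that $D$ is not identically zero. For $z\in N$ we abbreviate $\chi_z=\chi_{\mu_L(z)}$ and $D(z)=D(\mu_L(z))$; both are $M$-invariant.

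For a monic polynomial $p$ over $E$ with $p(0)\neq0$, let $p^\dagger$ be the monic multiple of $\lambda^{\deg p}\,\bar p(1/\lambda)$. We always have $\chi_\delta^\dagger=\chi_\delta$.

\begin{defn}
A separable polynomial $\chi=\chi^\dagger$ is elliptic if $p^\dagger=p$ for each of its irreducible monic factors $p$ over $E$. An element $z\in N$ is regular if $b$ is invertible, $x$ has rank $r$, and $D(z)\neq0$. It is elliptic if in addition $\chi_z$ is elliptic.
\end{defn}

The regular elements have full measure. By Krasner's lemma, ellipticity is locally constant on separable polynomials.

Suppose $D(\delta)\neq0$. The centralizer of $\delta$ in $L$ has finite index in the group of elements of norm one in $E[\lambda]/\chi_\delta$, for the involution extending conjugation by $\lambda\mapsto\lambda^{-1}$. So $\delta$ is regular semisimple, and its centralizer is compact exactly when $\chi_\delta$ is elliptic.

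Write $\omega_t$ for the compact set of monic polynomials $\chi=\chi^\dagger$ of degree $r$ whose coefficients have absolute value at most $q^t$ and whose discriminant has absolute value at least $q^{-t}$. We use two standard consequences of the theory of maximal tori (see \cite{K}, and \cite[Section 3]{Li} for twisted spaces).

\begin{enumerate}
\item[(T1)] Every $\delta$ with $\chi_\delta\in\omega_t$ is conjugate into a compact subset of $\{D\neq0\}$ depending only on $t$.
\item[(T2)] Given a compact subset of $\{D\neq0\}$, there is a compact subset of $L$ containing a conjugating element for each conjugate pair in it. For elliptic pairs it may be taken to contain all conjugating elements.
\end{enumerate}

\begin{lemma}\label{coset}
If $P_0$ is a parabolic subgroup of $L$ and $\delta\in L^\nat$, then $D$ does not vanish identically on $\delta P_0$.
\end{lemma}

\begin{proof}
Work over $\bar F$, and let $B\subseteq P_0$ be a Borel subgroup. If $D$ vanishes on $\delta B$, then by conjugation invariance it vanishes on $B\delta B$, and so on its closure. The closure contains the unique closed double coset, which is the normalizer of $B$ in $L^\nat$. Every element of $L^\nat$ normalizes some Borel subgroup \cite[Theorem 7.2]{St}. Hence $D=0$, a contradiction.
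\end{proof}

\begin{lemma}\label{levi}
Let $z$ be regular, and let $p\neq p^\dagger$ be an irreducible factor of $\chi_z$. Let $\gamma=h$ if $L'=H$, and $\gamma=\nu$ if $L'=G$. Put $V_+=\ker p(\gamma)$ and $V_-=\ker p^\dagger(\gamma)$, and let $V_0$ be the sum of the remaining primary components of $\gamma$. Then the stabilizer $P_1=M_1U_1$ in $L'$ of the flag $V_+\subseteq V_+\oplus V_0$ is a proper parabolic subgroup, with $M_1$ the stabilizer of the three summands. The element $\mu'(z)$ normalizes $U_1$, and $1-\Ad\mu'(z)$ is invertible on $\Lie U_1$.
\end{lemma}

\begin{proof}
The operator $\gamma$ preserves the form $J$, respectively $b$. So $V_+\oplus V_0$ is both the left and the right orthogonal of $V_+\neq0$. This gives the assertions about $P_1$ and shows that $\mu'(z)$ normalizes it; properness uses that $H$ is not a split $\SO_2$. Now
\[ \Lie U_1\subseteq\Hom(V_0\oplus V_-,V_+)\oplus\Hom(V_-,V_0). \]
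The spectra of $\gamma$ on the three summands are disjoint, so $\Ad\gamma$ has no nonzero fixed vector there. Finally, $\Ad\mu'(z)=\Ad\gamma$ if $L'=H$, and $(\Ad\mu'(z))^2=\Ad\gamma^{-1}$ if $L'=G$.
\end{proof}

\section{\bf Norms and Estimates}\label{norms}

From now on $j,k,\ell,t$ are at least $1$. The letters $C$ and $\eta$ denote positive constants, large and small respectively, which may change from line to line. They may depend on the group, $f$, $\Phi$ and $i_0$, but not on $j,k,\ell,t$. For an invertible matrix put $\|g\|=\max(|g|,|g^{-1}|)$, and put $\|[b,h]\|=\max(\|b\|,\|h\|)$. Let $K_\ell$ be the group of $g\in L$ congruent to $I$ modulo $\varpi^\ell$.

\subsection{Linear growth}
Subsets of $\Z^2$ which are first-order definable in the valued field $F$ are Presburger sets, and Presburger functions are piecewise linear \cite{Clu}. Consequently:
\begin{equation}\label{linear}
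\text{a definable function }\beta:\Z_{\geq1}\to\Z_{\geq0}\text{ satisfies }\beta(t)\leq Ct.
\end{equation}
This makes bounds obtained by compactness quantitative. It plays the role here that the norms of \cite[Section 18]{K} play in \cite{Sp}.

\begin{lemma}\label{conj}
\begin{enumerate}
\item Let $\delta,\delta'\in L^\nat$ be conjugate, with norms at most $q^t$ and $|D(\delta)|\geq q^{-t}$. Then some conjugating element has norm at most $q^{Ct}$. If $\chi_\delta$ is elliptic, all of them do.
\item Two polynomials in $\omega_t$ which are congruent modulo $\varpi^{Ct}$ are both elliptic or both non-elliptic.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $t$ some exponent works in place of $Ct$, by (T2) and by the compactness of $\omega_t$. The least such exponent is a definable function of $t$. Apply \eqref{linear}.
\end{proof}

\subsection{The action of $L$ on $N$}
For $z\in N^1$ put
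\[ \|z\|=\max(1,|x|,|b|),\qquad\Delta(z)=|{\textstyle\bigwedge^r}x|\cdot|\det b|^{-r/2n}, \]
\[ \Ht(z)=\max\big(\|\mu(z)\|,\ \Delta(z)^{-1},\ |D(z)|^{-1}\big). \]
The formula for $\Delta$ is invariant under $L$ and $\Gamma$. Define
\begin{align*}
N_t&=\{z\in N^1:\|\mu'(z)\|\leq q^t,\ \Delta(z)\geq q^{-t}\},\\
\Omega_t&=\{z\in N^1:\|z\|\leq q^t,\ \Delta(z)\geq q^{-t}\}.
\end{align*}
The set $\Omega_t$ is compact, $K_1$-stable, and a union of balls of radius $q^{-Ct}$. For $z\in\Omega_t$ we have $\|\mu(z)\|\leq q^{Ct}$, and $x$ has a one-sided inverse of size at most $q^{Ct}$. It follows that for $g\in L$,
\begin{equation}\label{proper}
z\in\Omega_t,\quad gz\in N^1,\quad\|gz\|\leq q^k\quad\Longrightarrow\quad\|g\|\leq q^{C(k+t)}.
\end{equation}

\begin{lemma}\label{reduce}
There is a constant $C_1$ such that $N_t\subseteq L\cdot\Omega_{C_1t}$ for all $t$.
\end{lemma}

\begin{proof}
Suppose $L=G$. Acting by $G$, we may arrange that $x$ is integral with an integral left inverse. Then $I-h=xb^{-1}x^*J$ gives $|b^{-1}|\leq q^{Ct}$, and $|\det b|^{-1/2}=\Delta\geq q^{-t}$. Hence $\|b\|\leq q^{Ct}$. A power $\zeta^i$ with $|i|\leq Ct$ returns the point to $N^1$.

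Suppose $L=H$. Since $|x^*Jx|\leq|b|\leq q^t$, the form $J$ is integral on the lattice $\varpi^tx\OO^n\subset E^m$. This lattice lies in a maximal integral lattice, and those fall into finitely many $H$-orbits. So $|gx|\leq Cq^t$ for some $g\in H$, while $b$ is unchanged.
\end{proof}

\begin{lemma}\label{submersion}
Let $\ell\geq t$. Let $\varphi$ be supported in $\Omega_t$ and constant on balls of radius $q^{-\ell}$, with $|\varphi|\leq1$. Then the image of $\varphi\,d^*z$ under $\mu_L$ has a density on $L^\nat$ which is bounded by $q^{C\ell}$ and bi-invariant under $K_{C\ell}$.
\end{lemma}

\begin{proof}
If $L=G$, the differential of $\mu_L$ is
\[ db=\tfrac12(x^*J\,dx+dx^*Jx)+dS, \]
and $x^*J$ is surjective. If $L=H$, then for fixed $x$ we have by \eqref{nu}
\[ h^{-1}dh=-\eps\,(xb^{-*})\,dS\,(xb^{-*})^*J. \]
Here $xb^{-*}$ is surjective, and $\Lie H=\HH_m^{-\eps}J$. In both cases the differential has a right inverse of size at most $q^{Ct}$ on $\Omega_t$.

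Cover $\Omega_t$ by at most $q^{C\ell}$ disjoint balls of radius $q^{-C'\ell}$, with $C'$ large. On each ball write $\mu_L$ as $\Lambda+R$, in the Cayley chart at the image of the center, with $\Lambda$ linear and $R$ of higher order. If $\Lambda^+$ is the right inverse, then $\Lambda+R=\Lambda\circ(1+\Lambda^+R)$. By Hensel's lemma $1+\Lambda^+R$ is a measure-preserving bijection of the ball. So the ball pushes forward to a uniform measure on a lattice, and this lattice contains a ball of radius $q^{-C\ell}$. Now sum over the balls.
\end{proof}

\subsection{Matrix coefficients}
Put $\bar L=G/\Gamma$ if $L=G$, and $\bar L=H$ if $L=H$. The norm of an element of $\bar L$ is the least norm of a representative. Formal degrees are taken relative to $G/\Gamma$ and $H$.

Fix a minimal parabolic subgroup $P_0=M_0U_0$ of $L$, with modulus $\delta_0$. For each simple root $\alpha$ choose $\lambda_\alpha$ in the maximal split torus, with $|\alpha(\lambda_\alpha)|<1$, on which the other simple roots are trivial. Let $A^+$ be the monoid generated by the $\lambda_\alpha$, together with $\Gamma$ if $L=G$. The Cartan decomposition gives a compact set $\CC$ with
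\[ L=\CC A^+\CC,\qquad\vol(\CC a\CC)\leq C\delta_0(a)^{-1}. \]
Below, $K'\subseteq K_1$ denotes a small compact open subgroup having Iwahori factorizations for the standard parabolic subgroups.

Let $\Xi$ be Harish-Chandra's function on $M$, moved to $M^\nat$ by $w$. We use the following facts, for which see \cite{W,Si} unless otherwise indicated.

\begin{enumerate}
\item[(H1)] (Casselman's criterion.) A matrix coefficient of $\tau_L$ is $O(\delta_0(a)^{1/2}\|a\|^{-\eta})$ on the image of $A^+$ in $\bar L$. The same holds for $\tau'$. Thus for some $\eta_0>0$,
\begin{equation}\label{decay}
|f(\mu(z))|\leq C\,\Xi(\mu(z))\,\|\mu(z)\|^{-\eta_0}\qquad(z\in N^1).
\end{equation}
\item[(H2)] The intertwining integral of a tempered representation converges absolutely for $s>0$.
\item[(H3)] The integral of a discrete series matrix coefficient over the unipotent radical of a proper parabolic subgroup converges absolutely and is zero.
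\item[(H4)] The character $\Theta_L$ of $\tau_L^\nat$ is a locally constant class function on the regular set \cite[Theorem 1]{C87}.
\end{enumerate}

The function $\Xi$ is a coefficient of a tempered representation. So (H2) and the calculation leading to \eqref{Is} show that $\Xi(\mu(z))|\det b|^s$ is integrable against $d^*z$ on compact subsets of $N$, for every $s>0$. Rescaling by $\zeta^k$, we find that for every $\eta>0$,
\begin{equation}\label{apriori}
\int_{z\in N^1,\ \|z\|\leq q^k}\Xi(\mu(z))\,d^*z\leq C_\eta q^{\eta k}.
\end{equation}

\begin{lemma}\label{tail}
Let $\Pi_\ell$ be the projection onto the $K_\ell$-fixed vectors of $\tau_L$, and let $v$ be a smooth vector. For all real $R$,
\[ \int_{g\in\bar L,\ \|g\|>q^R}\|\Pi_\ell\tau_L(g)v\|^2dg\leq q^{C\ell-\eta R}. \]
\end{lemma}

\begin{proof}
The set $\tau_L(\CC)v$ is finite, and conjugation by $\CC$ changes $\ell$ by a bounded amount. It therefore suffices to prove that
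\[ \|\Pi_\ell\tau_L(a)v\|\leq q^{C\ell}\delta_0(a)^{1/2}\|a\|^{-\eta} \]
for $a=\prod\lambda_\alpha^{t_\alpha}$ and $v$ fixed by $K'$.

Write $a=a'a''$, where $a'=\prod\lambda_\alpha^{\min(t_\alpha,C'\ell)}$ with $C'$ a large integer. Let $Q=M_QU_Q$ be the standard parabolic subgroup whose Levi factor is the centralizer of $a''$. Then $a'(K'\cap U_Q)a'^{-1}\subseteq K_\ell$, and $u=\tau_L(a'')v$ is fixed by the intersection of $K'$ with the opposite of $Q$. Writing $e$ for averaging over a compact group, we get
\[ \|\Pi_\ell\tau_L(a')u\|\leq\|e_{K'\cap U_Q}u\|=\|e_{K'}u\|\leq C\delta_0(a'')^{1/2}\|a''\|^{-\eta}. \]
The last step is (H1), since the $K'$-fixed space has finite dimension. As $\|a'\|\leq q^{C\ell}$, the claim follows.
\end{proof}

\section{\bf Volume Estimation}\label{volume}

An element fails to be regular when $x$ loses rank or when $D$ vanishes. We bound a neighborhood of each locus. The point is that the bounds grow only polynomially in $k$. Note that $d^*z$ and $dx\,dS$ are comparable on $N^1$.

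\begin{prop}\label{rank}
The set of $z\in N^1$ with $\|z\|\leq q^k$, $\|\mu(z)\|\leq q^t$ and $\Delta(z)\leq q^{-j}$ has measure at most $k^rq^{Ct-j/2}$.
\end{prop}

\begin{proof}
We may assume $r\geq1$ and that $x$ has rank $r$. Write $x=\kappa_1x_0\kappa_2$, with $\kappa_1\in\GL_m(\OO)$, $\kappa_2\in\GL_n(\OO)$, and $x_0$ a rectangular diagonal matrix whose entries have absolute values $q^{a_1}\geq\dots\geq q^{a_r}$. Put $\Sigma=\sum a_i$. Our conditions give $a_1\leq k$ and $\Sigma\leq-j+C$. The set of $x$ with given $a=(a_i)$ has measure at most
\begin{equation}\label{cartan}
Cq^{\sum_ia_i(m+n+1-2i)}=Cq^{|m-n|\Sigma+\sum_{i,l}\max(a_i,a_l)}.
\end{equation}
Define the $*$-stable lattice
\[ \Lambda_a=\{X\in M_r(E):|X_{il}|\leq q^{-(a_i+a_l)_+}\}, \]
where $u_+=\max(u,0)$. Let $v^\pm$ be the volume of $\Lambda_a\cap\HH_r^{\pm\eps}$. Then
\begin{equation}\label{product}
v^+v^-\leq C\vol(\Lambda_a)=Cq^{-\sum_{i,l}(a_i+a_l)_+}.
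\end{equation}

\emph{The bound on $b$ gains a factor $v^+$.} Let $\kappa$ consist of the first $r$ columns of $\kappa_1$. The map $\kappa\mapsto\kappa^*J\kappa\in\HH_r^\eps$ is a submersion on the compact set of all such $\kappa$, so the image of Haar measure has bounded density. Since $|x^*Jx|\leq|b|\leq q^t$, the matrix $\kappa^*J\kappa$ lies in $\varpi^{-Ct}\Lambda_a$. This happens for a proportion at most $q^{Ct}v^+$ of the $\kappa_1$.

\emph{The bound on $h$ gains a factor $v^-$.} Fix $x$. Divide the admissible $S$ into at most $q^{Ct}$ classes, according to the values of $b$ and $h$ modulo $\varpi^{C't}$, with $C'$ large. Let $b_1$ and $b=b_1+X$ belong to one class, with norms $h_1$ and $h$. Thus $X\in\HH_n^{-\eps}$. Put
\[ y_1=xb_1^{-*},\qquad y_2=b_1^{-1}x^*J,\qquad B=\tfrac12(b_1^{-1}-\eps b_1^{-*})\in\HH_n^{-\eps}. \]
The relation $x^*Jx=b_1+\eps b_1^*$ gives $b_1^{-1}=B+\frac\eps2y_2y_1$, and \eqref{nu} gives $h_1^{-1}xb_1^{-1}=-\eps y_1$. Let $X_1=X(I+BX)^{-1}\in\HH_n^{-\eps}$ and $Z=y_1X_1y_2$. Then
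\begin{align*}
h_1^{-1}h&=I-\eps\,y_1X(I+b_1^{-1}X)^{-1}y_2\\
&=I-\eps\,y_1X_1(I+\tfrac\eps2y_2y_1X_1)^{-1}y_2=(I-\tfrac\eps2Z)(I+\tfrac\eps2Z)^{-1}.
\end{align*}
Since $h_1^{-1}h$ is close to $I$, the matrix $Z$ is small. Now $Z=xX_2x^*J$, where $X_2=b_1^{-*}X_1b_1^{-1}$. So for $C'$ large we have $|X_2|\leq1$ and $|xX_2x^*|\leq1$. This puts the upper left $r\times r$ block of $\kappa_2X_2\kappa_2^*$ in $\Lambda_a$, and so confines $X_2$ to a set of volume at most $Cv^-$. The map $X\mapsto X_1$ is a measure-preserving bijection of our small ball, and $X_1\mapsto X_2$ changes measure by a factor at most $q^{Ct}$. Hence the admissible $S$ have measure at most $q^{Ct}v^-$.

By \eqref{cartan} and \eqref{product}, the contribution of a given $a$ is at most $q^{Ct+|m-n|\Sigma-Q}$, where
\[ Q=\sum_{i,l}\big((a_i+a_l)_+-\max(a_i,a_l)\big)=\frac12\sum_{i,l}\big(|a_i+a_l|-|a_i-a_l|\big). \]
The positivity of $Q$ is a classical inequality, and its usual proof gives what we need. For integers $u\geq1$ put $d_u=\#\{i:a_i\geq u\}-\#\{i:a_i\leq-u\}$. Then $\sum_ud_u=\Sigma$, and
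\[ Q=\sum_{i,l}\sgn(a_ia_l)\min(|a_i|,|a_l|)=\sum_{u\geq1}d_u^2\geq|\Sigma|, \]
because the $d_u$ are integers. As $\Sigma\leq C$, the contribution of $a$ is at most $q^{Ct+\Sigma}$. There are at most $C(k+|\Sigma|)^r$ sequences $a$ with given $\Sigma$ and $a_1\leq k$. Sum over $\Sigma\leq-j+C$.
\end{proof}

\begin{prop}\label{disc}
The set of $z\in N_t$ with $\|z\|\leq q^k$, $\|\mu(z)\|\leq q^t$ and $|D(z)|\leq q^{-j}$ has measure at most $k^Cq^{Ct-\eta j}$.
\end{prop}

\begin{proof}
Let $\Omega=\Omega_{C_1t}$. By Lemma \ref{reduce} and the $K_1$-stability of $\Omega$, we have $\int_L1_\Omega(g^{-1}z)dg\geq\vol(K_1)$ on $N_t$. Insert this integral and substitute $z=gz_1$. By \eqref{proper}, only $g$ with $\|g\|\leq q^{C(k+t)}$ occur. Push $z_1$ forward to $L^\nat$ by Lemma \ref{submersion}, and apply the Cartan decomposition to $g$. The measure in question is then at most
\begin{equation}\label{suma}
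q^{Ct}\sum_a\delta_0(a)^{-1}\vol\{\delta\in B_a:|D(\delta)|\leq q^{-j}\}.
\end{equation}
Here $B_a=B\cap a^{-1}Ba$ with $B=\{\delta\in L^\nat:\|\delta\|\leq q^{Ct}\}$, and $a\in A^+$ runs over the at most $C(k+t)^C$ elements of norm at most $q^{C(k+t)}$.

The set $B$ is a union of at most $q^{Ct}$ cosets $\delta_iK'$. Each intersection $\delta_iK'\cap a^{-1}\delta_lK'a$ is empty or a single coset of $K'\cap a^{-1}K'a$. Thus $\vol(B_a)\leq q^{Ct}\delta_0(a)$. Moreover $B_a$ is stable under right multiplication by $K'\cap P_0$, since $a(K'\cap P_0)a^{-1}\subseteq K'$.

Let $X$ range over a fixed small lattice in $\Lie P_0$, so that $\beta(X)=(I+X)(I-X)^{-1}$ lies in $K'\cap P_0$. After clearing denominators, which are units, we have $|D(\delta\beta(X))|=|p_\delta(X)|$ for a polynomial $p_\delta$ of bounded degree. It is nonzero by Lemma \ref{coset}. By compactness and \eqref{linear}, $\sup|p_\delta|\geq q^{-Ct}$ for all $\delta\in B$. For polynomials $p$ of bounded degree on a fixed lattice one has
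\[ \vol\{X:|p(X)|\leq\theta\sup|p|\}\leq C\theta^\eta\qquad(\theta>0); \]
see \cite{KT}. So for each $\delta\in B$, the proportion of $X$ with $|D(\delta\beta(X))|\leq q^{-j}$ is at most $q^{Ct-\eta j}$. Averaging over $X$ and using $B_a\beta(X)=B_a$, we obtain
\[ \vol\{\delta\in B_a:|D(\delta)|\leq q^{-j}\}\leq q^{Ct-\eta j}\vol(B_a). \]
Each term of the sum in \eqref{suma} is therefore at most $q^{Ct-\eta j}$.
\end{proof}

\section{\bf Absolute Convergence}\label{absolute}

\begin{prop}\label{small}
Let $f$ be any measurable function satisfying \eqref{decay}. There is an $\alpha>0$ such that for every $\eta>0$,
\[ \int_{z\in N^1,\ \|z\|\leq q^k,\ \Ht(z)\geq q^j}|f(\mu(z))|\,d^*z\leq C_\eta\,q^{\eta k-\alpha j}. \]
\end{prop}

\begin{proof}
By \eqref{apriori} we may assume that $j$ is large. Let $\theta>0$ be small. The region $\|\mu(z)\|>q^{\theta^2j}$ contributes at most $C_\eta q^{\eta k-\eta_0\theta^2j}$, by \eqref{decay} and \eqref{apriori}. On the rest we use only that $f$ is bounded. The part where $\Delta(z)\leq q^{-\theta j}$ contributes at most $Ck^rq^{C\theta^2j-\theta j/2}$, by Proposition \ref{rank}. What remains lies in $N_{\theta j}$ and has $|D(z)|\leq q^{-j}$. By Proposition \ref{disc} it contributes at most $Ck^Cq^{C\theta j-\eta_1j}$, for a fixed $\eta_1>0$. For small $\theta$ all three bounds have the required form.
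\end{proof}

Write $N^1_\el=N^1\cap N_\el$.

\begin{cor}\label{ellconv}
The function $f\circ\mu$ is integrable on $N^1_\el$. The integral of its absolute value over the part where $\|z\|>q^k$ is $O(q^{-\eta k})$.
\end{cor}

\begin{proof}
Let $z$ be elliptic with $\Ht(z)\leq q^j$. By Lemma \ref{reduce}, $z=gz_1$ with $z_1\in\Omega_{C_1j}$. Since $g$ conjugates $\mu_L(z_1)$ to $\mu_L(z)$, Lemma \ref{conj} gives $\|g\|\leq q^{Cj}$. Hence $\|z\|\leq q^{Cj}$. By Proposition \ref{small}, with $\eta$ small, the elliptic elements with $q^{j-1}\leq\Ht(z)\leq q^j$ contribute $O(q^{-\alpha j/2})$. Both statements follow by summing over $j$.
\end{proof}

Identifying $N^1$ with a quotient by $\Gamma$ gives a measure-preserving action of $M/\Gamma$ on $N^1$, which we write as $g*z$. By \eqref{proper}, the group $\bar L$ acts properly on the subset where $x$ has rank $r$, and it clearly acts freely there. Let $Y$ be the quotient, with the quotient measure $dy$. The functions $\mu'$, $\chi_z$, $\Delta$ and $\Theta_L\circ\mu_L$ descend to $Y$. We write $f'(y)$, $\chi_y$ and $\Theta_L(y)$ for the resulting functions, with $f'(y)=f'(\mu'(y))$.

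\begin{cor}\label{Yconv}
For each $t$, the function $\Theta_Lf'$ is integrable on $\{y\in Y:\chi_y\in\omega_t\}$.
\end{cor}

\begin{proof}
In this proof the constants may depend on $t$. By (T1) and (H4), $\Theta_L$ is bounded on this set. Let $\mathcal K\subset L^\nat$ be a compact set as in (T1), stable under conjugation by $K_1$. If $L=G$, we may choose it so that $|\det b|$ lies in the range defining $N^1$.

Suppose $y$ lies in the image of $N_{j+1}\setminus N_j$. By Lemmas \ref{reduce} and \ref{conj}, it has a representative $z\in N^1$ with $\mu_L(z)\in\mathcal K$ and $\|z\|\leq q^{Cj}$. The same holds for every point of $K_1z$, and these points have height at least $q^j$. Apply Proposition \ref{small} to $1_{\mathcal K}\otimes f'$, which satisfies \eqref{decay}. The integral of $|f'|$ over such $y$ is $O(q^{-\alpha j/2})$. Since the image of $N_1$ is compact, the result follows.
\end{proof}

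\section{\bf Orbital Integrals}\label{orbital}

We first integrate over the orbits of the smaller group.

\begin{prop}\label{schur}
Let $\ell\geq t$ and $\Omega=\Omega_{C_1t}$. Let $\xi$ be an $\bar L$-invariant function on $N^1$ with $|\xi|\leq1$, which vanishes outside the regular elements of $N_t$. Suppose that $\xi|_\Omega$ is constant on balls of radius $q^{-\ell}$. Then, uniformly in $\xi$,
\[ \int_{N^1}\xi(z)f(\mu(z))\Phi(\zeta^kz)\,d^*z=\Phi(0)\frac{\lip v_L,v_L'\rip}{d(\tau_L)}\int_Y\xi\,\Theta_Lf'\,dy+O(q^{C\ell-\eta k}). \]
\end{prop}

\begin{proof}
For $z\in\Omega$ put $\vartheta(z)=\vol\{g\in L:gz\in\Omega\}^{-1}$, and extend $\vartheta$ by zero. It is bounded by $\vol(K_1)^{-1}$. By \eqref{proper} it is constant on balls of radius $q^{-Ct}$. By Lemma \ref{reduce}, its integral over each $\bar L$-orbit in $N_t$ is $1$. So the left side equals
\[ \int_{\bar L}\lip\TT_g\,\tau_L(g)^{-1}v_L,\ \tau_L(g)^{-1}v_L'\rip\,dg, \]
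where
\[ \TT_g=\int_\Omega\vartheta(z)\xi(z)f'(\mu'(z))\,\Phi(\zeta^k(g*z))\,\tau_L^\nat(\mu_L(z))\,d^*z. \]

We claim that the scalar part of this integrand is constant on balls of radius $q^{-C\ell}$, uniformly in $g$ and $k$. Only the factor $\Phi$ needs comment. On such a ball $|\det b|$ is constant, so $z\mapsto\zeta^k(g*z)$ is the restriction of a linear map $\Lambda$. If $\Phi\circ\Lambda$ is not identically zero on the ball, then the $x$-coordinate of $\Lambda z$ is bounded at some point of it. Since $x$ has a one-sided inverse of size at most $q^{Ct}$, the operator norm of $\Lambda$ is at most $q^{Ct}$. Indeed, $\Lambda$ has the form
\[ (x,S)\mapsto(xg_1,\ g_1^*Sg_1)\quad\text{or}\quad(x,S)\mapsto(\varpi^kgx,\ (\varpi\bar\varpi)^kS), \]
according as $L=G$ or $L=H$, and we have just bounded $g_1$, respectively $\varpi^kg$. The claim follows from the uniform local constancy of $\Phi$.

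Lemma \ref{submersion} now gives $\TT_g=\Pi_{C\ell}\TT_g\Pi_{C\ell}$, and clearly $\|\TT_g\|\leq q^{C\ell}$. The same holds for the operator $\TT$ defined by omitting the factor $\Phi$. If $\|g\|\leq q^{k/C-C\ell}$, then $\zeta^k(g*\Omega)$ is so close to $0$ that $\TT_g=\Phi(0)\TT$. By Lemma \ref{tail} and the Cauchy--Schwarz inequality, replacing $\TT_g$ by $\Phi(0)\TT$ for all $g$ introduces an error $O(q^{C\ell-\eta k})$.

The operator $\TT$ has finite rank, so Schur orthogonality gives
\[ \int_{\bar L}\lip\TT\tau_L(g)^{-1}v_L,\tau_L(g)^{-1}v_L'\rip\,dg=\frac{\lip v_L,v_L'\rip}{d(\tau_L)}\tr\TT. \]
Finally, by (H4), $\tr\TT=\int_\Omega\vartheta\,\xi\,f'\,\Theta_L\,d^*z=\int_Y\xi\,\Theta_Lf'\,dy$.
\end{proof}

Next we integrate over the orbits of the larger group. The argument is that of the Selberg principle. It does not require $\mu'(z)$ to be semisimple, so no condition on the parity of $n$ or $m$ arises. Write $\omega_t'$ for the set of non-elliptic polynomials in $\omega_t$.

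\begin{prop}\label{selberg}
For each $t$ we have $\int_{\chi_y\in\omega_t'}\Theta_Lf'\,dy=0$.
\end{prop}

\begin{proof}
The integral converges absolutely, by Corollary \ref{Yconv}. Divide $\omega_t'$ into finitely many open pieces, on each of which an irreducible factor $p\neq p^\dagger$ can be chosen continuously. Over one piece, Lemma \ref{levi} attaches to $y$ a decomposition $V_+\oplus V_0\oplus V_-$, continuously and $L'$-equivariantly. By Witt's theorem if $L'=H$, and trivially if $L'=G$, these decompositions lie in finitely many open orbits $L'/M_1$.

The part of $Y$ over one such orbit is $L'\times_{M_1}Y_1$, where $Y_1$ is the fiber over the base point. Both $dy$ and $\Theta_L$ are $L'$-invariant. Choose a maximal compact subgroup $K$ with $L'=KP_1$. The integral over this part is then
\[ \int_{Y_1}\Theta_L(y_1)\int_K\int_{U_1}f'\big(\kappa u\,\mu'(y_1)\,u^{-1}\kappa^{-1}\big)\,du\,d\kappa\,dy_1, \]
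for a suitable measure $dy_1$. By Lemma \ref{levi}, the equation $u\mu'(y_1)u^{-1}=\mu'(y_1)u'$ defines a bijection $u\mapsto u'$ of $U_1$ with constant Jacobian. The function $u'\mapsto f'(\kappa\mu'(y_1)u'\kappa^{-1})$ is a matrix coefficient of $\tau'$. So the inner integral vanishes by (H3).
\end{proof}

\section{\bf The Residue}\label{residue}

\begin{prop}\label{limit}
Let $\omega$ be either the set of all polynomials or one of the sets $\omega_{t_0}$. As $k\to\infty$,
\[ \int_{z\in N^1,\ \chi_z\in\omega}f(\mu(z))\Phi(\zeta^kz)\,d^*z=\Phi(0)\int_{z\in N^1_\el,\ \chi_z\in\omega}f(\mu(z))\,d^*z+O(q^{-\eta k}). \]
\end{prop}

\begin{proof}
We have $\Phi(\zeta^kz)=\Phi(0)$ if $\|z\|\leq q^{k-C}$, and $\Phi(\zeta^kz)=0$ if $\|z\|>q^{2k+C}$. By Corollary \ref{ellconv}, the elliptic elements give the stated main term and error. We must show that the regular non-elliptic elements contribute $O(q^{-\eta k})$.

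For $j\geq t$, let $\xi_{t,j}$ be the characteristic function of $\{z\in N_j:\chi_z\in\omega_t'\}$, and put
\[ B(t,j)=\Phi(0)\frac{\lip v_L,v_L'\rip}{d(\tau_L)}\int_Y\xi_{t,j}\,\Theta_Lf'\,dy. \]
By Lemma \ref{conj}(2), Proposition \ref{schur} applies to $\xi_{t,j}$ with $\ell=Cj$. Apply it to the difference $\xi_{t,j+1}-\xi_{t,j}$, taking for $k$ a fixed large multiple of $j$, so that the error is $O(q^{-j})$. This difference is supported where $\Ht(z)\geq q^j$. So Proposition \ref{small} bounds the left side by $O(q^{-\alpha j/2})$. Hence
\[ B(t,j+1)-B(t,j)=O(q^{-\eta j}), \]
uniformly for $t\leq j$. By Proposition \ref{selberg}, $B(t,j)\to0$ as $j\to\infty$. It follows that
\begin{equation}\label{Bsmall}
B(t,j)=O(q^{-\eta j}),\quad\text{uniformly for }t\leq j.
\end{equation}

Now let $k$ be large, and put $j=\lfloor\theta k\rfloor$ with $\theta>0$ small. Take $t=j$ if $\omega$ is the set of all polynomials, and $t=t_0$ otherwise. By Proposition \ref{schur} and \eqref{Bsmall}, the support of $\xi_{t,j}$ contributes
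\[ B(t,j)+O(q^{Cj-\eta k})=O(q^{-\eta'k}) \]
for some $\eta'>0$. Every other regular non-elliptic $z$ with $\chi_z\in\omega$ has $\Ht(z)\geq q^{j/C}$. By Proposition \ref{small}, with $\eta$ much smaller than $\theta$, these also contribute an exponentially small amount.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Absolute convergence is Corollary \ref{ellconv}. The integral defines an $M$-invariant sesquilinear form in $(v,v')$, so it equals $\EE(\tau)\lip v,v'\rip$ by Schur's lemma.

Write $I(s)=\sum_ic_iq^{-is}$, where $c_i$ is the integral of $f(\mu(z))\Phi(z)$ over $|\det b|=q^{-i}$. We have $c_i=0$ for $i\ll0$. The left side of Proposition \ref{limit}, with no condition on $\chi_z$, is a sum of $2n$ consecutive $c_i$. All such sums arise as $k$ varies and $i_0$ runs through $2n$ consecutive values. Therefore
\[ c_i+c_{i-1}+\dots+c_{i-2n+1}=\Phi(0)\EE(\tau)\lip v,v'\rip+O(q^{-\eta i}). \]
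This says that
\[ (1+q^{-s}+\dots+q^{-(2n-1)s})\,I(s)-\frac{\Phi(0)\EE(\tau)\lip v,v'\rip}{1-q^{-s}} \]
is holomorphic for $\re s>-\eta$. So for $\phi$ supported in $PN$, the function $(A(s)\phi)(1)$ has at most a simple pole at $0$, with residue $c\,\phi(1)$, where $c=\EE(\tau)/(2n\log q)$.

We pass to all $\phi$ by Rallis's argument \cite[Lemma 4.1]{S92}. Let $d\geq1$ be minimal such that $s^dA(s)$ is holomorphic at $0$, and let $A_0$ be its value there. This is a $\tilde G$-endomorphism of $V(0)$, so the map $\phi\mapsto(A_0\phi)(1)$ is $U$-invariant. Every $P$-orbit on $P\backslash\tilde G$ has the base point in its closure, so the $U$-translates of $PN$ cover $\tilde G$. Thus a $U$-invariant linear map on $V(0)$ is determined by its values on functions supported in $PN$. If $d>1$ we would get $A_0=0$, contrary to minimality. So $d=1$, and $(A_0\phi)(1)=c\,\phi(1)$ for all $\phi$. Hence $A_0=c\cdot\mathrm{Id}$.

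The singular term is the part of the residue remaining when an exhausting family of compact sets of regular classes is removed. In our notation,
\[ R_{\sing}=\lim_{t\to\infty}\Res_{s=0}\int_{\chi_z\notin\omega_t}f(\mu(z))|\det b|^s\Phi(z)\,d^*z. \]
Apply the computation above to both cases of Proposition \ref{limit}, and subtract. The residue for a given $t$ is $\Phi(0)/(2n\log q)$ times the integral of $f\circ\mu$ over the $z\in N^1_\el$ with $\chi_z\notin\omega_t$. This tends to $0$, by Corollary \ref{ellconv}.
\end{proof}

Remark: The paper \cite{MS} uses the full orthogonal group. For that case, restrict $\sigma$ to $H$. If the restriction is irreducible, or if $n$ is even, Theorem \ref{main} applies to each summand. Otherwise $w$ exchanges two inequivalent summands. The operator is then holomorphic at $0$, and the elliptic integral vanishes by Schur's lemma.

For all sizes, one of the two matrix coefficients may be replaced by a character. Write $Y_\el$ for the image of $N^1_\el$ in $Y$.

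\begin{prop}\label{charform}
For every matrix coefficient $f'(\delta)=\lip\tau'^\nat(\delta)u,u'\rip$ we have
\[ d(\tau_L)\,\EE(\tau)\,\lip u,u'\rip=\int_{Y_\el}\Theta_Lf'\,dy, \]
and the integral converges absolutely.
\end{prop}

\begin{proof}
Apply Proposition \ref{schur} to any $\xi\in C_c^\infty(Y_\el)$, and let $k\to\infty$ using Corollary \ref{ellconv}. This shows that the image on $Y_\el$ of the finite measure $f(\mu(z))d^*z$ is $d(\tau_L)^{-1}\lip v_L,v_L'\rip\Theta_Lf'dy$. Compare total masses.
\end{proof}

In the next statement, $r_2$ is $\wedge^2$ for symplectic and even orthogonal groups, $\mathrm{Sym}^2$ for odd orthogonal groups, and the appropriate Asai representation for unitary groups. The local factors are those of \cite{S90}.

\begin{cor}\label{Lfn}
The representation $V(0)$ is irreducible if and only if $\EE(\tau)\neq0$. If $\tilde G$ is quasi-split and $\sigma$ is generic, then
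\[ |\EE(\tau)|=c_0\,\Big|\Res_{s=0}\frac1{\gamma(s,\pi\times\sigma^\vee)\,\gamma(2s,\pi,r_2)}\Big|, \]
where $c_0>0$ is independent of $\tau$. In this case $\EE(\tau)\neq0$ exactly when $L(s,\pi\times\sigma^\vee)L(2s,\pi,r_2)$ has a pole at $0$.
\end{cor}

\begin{proof}
By Harish-Chandra, $V(0)$ is irreducible exactly when $A(s)$ has a pole at $0$; see \cite[Section 5.4]{Si}. For imaginary $s$, the operator $A(s)^*A(s)$ is the scalar inverse to the Plancherel density. In the generic case, this density is a constant times the squared absolute value of the product of the two $\gamma$-factors \cite[Corollary 3.6]{S90}. Letting $s\to0$ gives the formula. Finally, the $L$-functions of tempered generic representations are holomorphic for $\re s>0$ \cite{HO}. So the zeros of the $\gamma$-factors at $0$ are the poles of the $L$-functions.
\end{proof}

In particular, take $M=\GL_{2k}\times\SO_{2k}$ quasi-split, and suppose that $\pi$ comes from $\SO_{2k+1}$, in the sense that $L(s,\pi,\wedge^2)$ has a pole at $0$. Then the elliptic pairing is nonzero for every generic discrete series $\sigma$. For $k=1$ and supercuspidal $\pi$, this was found in \cite{SS} from explicit character formulas.

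\section{\bf Blocks of the Same Size}\label{samesize}

\subsection{The pairing of characters}
Let $n=m$, so that $L=G$. A point with $x$ invertible is $G$-conjugate to a unique point with $x=I$, and then $b=J(I-h)^{-1}$. Thus $Y$ is the open subset of $H^\nat$ where $I-h$ is invertible.

Put $S_h=J(I-h)^{-1}-\frac12J$. A general point has $S=x^*S_hx$, and so
\[ dx\,dS=|\det x|^{2n-\eps_0}\,dg\,dS_h, \]
where $dg=|\det x|^{-n}dx$ is Haar measure on $G$. Differentiating $S_h$ gives $-(I-h)^{-*}J(h^{-1}dh)(I-h)^{-1}$. Therefore $dS_h$ is a constant multiple of $|\det(I-h)|^{\eps_0-n}dh$. Since $2\rho=2n-\eps_0$, we may normalize the Haar measure on $H$ so that
\begin{equation}\label{jac}
dy=|\det(I-h)|^{\eps_0/2}\,dh.
\end{equation}
This is the Jacobian of \cite{MS} in a different form. We give each elliptic torus volume $1$. When $H^\nat=H$ we take $\sigma^\nat=\sigma$.

\begin{proof}[Proof of Theorem \ref{equal}]
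Insert \eqref{jac} into Proposition \ref{charform}, and apply the Weyl integration formula on the elliptic set of $H$. Then use the identity
\[ \int_H\lip\sigma(g\gamma g^{-1})u,u'\rip\,dg=d(\sigma)^{-1}\Theta_\sigma(\gamma)\lip u,u'\rip, \]
valid for discrete series $\sigma$ and elliptic regular $\gamma$ \cite{C91}.
\end{proof}

In the odd orthogonal case $H^\nat=-H$. Taking $\sigma^\nat(-\gamma)=\sigma(\gamma)$, the same proof gives the same formula, with $I+\gamma$ in place of $I-\gamma$.

\subsection{A sample computation}
Let $p$ be odd, $\tilde G=\Sp_6$, $G=\GL_2(F)$ and $H=\SL_2(F)$, with $J$ the standard alternating matrix. Let $\pi$ and $\sigma$ be the Steinberg representations. Here $H$ has a non-elliptic torus, and neither representation is supercuspidal.

We may take $\pi^\nat(b)=\pi(J^{-1}b)$. Both characters in Theorem \ref{equal} are then $-1$. Let $\mathcal D^1$ be the group of elements of norm one in the quaternion division algebra. Comparing the Weyl integration formulas for $H$ and $\mathcal D^1$ shows that $d(\pi)d(\sigma)\EE(\tau)$ is the mean of $|\mathrm{Nrd}(1-g)|^{-1/2}$ over $\mathcal D^1$. The congruence filtration of $\mathcal D^1$ has successive indices $q+1,q^2,q,q^2,q,\dots$. So the mean is
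\[ \frac q{q+1}+\frac1{q+1}\sum_{i\geq0}q^{-2i}\Big((1-q^{-2})q^{1/2}+(1-q^{-1})q^{-1}\Big)=\frac{q^2}{(q+1)^2}\cdot\frac{1-q^{-5/2}}{1-q^{-1/2}}. \]

Give the integral points in the coordinates $x$ and $S$ volume $1$. Then $\GL_2(\OO)$ has volume $(1-q^{-1})(1-q^{-2})$, and $\SL_2(\OO)$ has volume $1-q^{-2}$. Hence $d(\pi)=q/(2(1-q^{-2}))$ and $d(\sigma)=q^2/(q+1)$. Theorem \ref{main} yields
\[ \Res_{s=0}A(s)=\frac{1-q^{-1}}{2\log q}\cdot q^{-2}\,\frac{1-q^{-5/2}}{1-q^{-1/2}}\cdot\mathrm{Id}. \]
Take an additive character of conductor $\OO$. The first factor is the residue of $\gamma(2s,\pi,\wedge^2)^{-1}$. The second is $|\gamma(0,\pi\times\sigma)|^{-1}$, since
\[ L(s,\pi\times\sigma)=(1-q^{-s-1/2})^{-1}(1-q^{-s-3/2})^{-1} \]
and the conductor exponent is $4$. Thus the elliptic integral alone recovers both local factors.

\end{document}
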